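\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Absence of vacuum and inviscid relaxation]{Absence of vacuum in the Quantum Drift--Diffusion model with generation, and the inviscid relaxation limit for large data}
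\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the quantum drift-diffusion model for semiconductors in dimension $d\le 3$, on the torus or on a Lipschitz domain with Ohmic contacts. Every initial datum of finite energy gives rise to a unique global solution. If the model includes carrier generation, for instance through the Shockley-Read-Hall rate, then the densities are bounded away from zero at all positive times, whatever the size of the data. On the torus this yields global classical solutions. We deduce that the inviscid quantum hydrodynamic system with generation has vacuum-free solutions on any given time interval, for arbitrarily large regular irrotational data and small relaxation time. They converge to the drift-diffusion solution at a linear rate.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the quantum drift-diffusion (QDD) model and with its derivation from inviscid quantum hydrodynamics (QHD), for data of arbitrary size. Let $d\le3$ and let $\Omega$ be the torus $\T^d$ or a bounded connected Lipschitz domain of $\R^d$. We consider $N$ species of carriers, with densities $\rho_j$, velocities $u_j$ and charges $q_j\in\R$. On the diffusive time scale the QHD system is
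\begin{equation}\label{qhd}
\begin{aligned}
&\partial_t\rho_j+\frac1\e\dive(\rho_ju_j)=r_j(x,\rho),\\
&\partial_tu_j+\frac1\e\,u_j\cdot\nabla u_j+\frac1\e\nabla F_j=-\frac1{\e^2}u_j ,
\end{aligned}
\end{equation}
where the quasi-Fermi levels $F_j$ and the electrostatic potential $V$ are given by
\begin{equation}\label{FV}
F_j=-2\frac{\Delta\sqrt{\rho_j}}{\sqrt{\rho_j}}+h_j(\rho_j)+q_jV,\qquad -\Delta V=\sum_jq_j\rho_j-g.
\end{equation}
Here $\e$ is the relaxation time, $h_j$ the enthalpy, $g$ the doping profile and $r_j$ the generation-recombination rate. Letting $\e\to0$ one formally obtains the QDD, or density-gradient, model \cite{AI}
\begin{equation}\label{qdd}
\partial_t\rho_j=\dive(\rho_j\nabla F_j)+r_j(x,\rho).
\end{equation}
The boundary of a device consists of contacts $\Gamma_D$ and of an insulating part $\Gamma_N$, and one imposes
\begin{equation}\label{bc}
(\rho_j,F_j,V)=(\rho_j^D,F_j^D,V^D)\ \text{ on }\Gamma_D,\qquad
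\partial_\nu\sqrt{\rho_j}=\partial_\nu F_j=\partial_\nu V=0\ \text{ on }\Gamma_N .
\end{equation}
The standard example \cite{MRS} has electrons and holes, $q_1=-q_2=1$, and the Shockley-Read-Hall rate
\begin{equation}\label{srh}
r_1=r_2=\frac{n_*^2-\rho_1\rho_2}{\tau_2(\rho_1+n_*)+\tau_1(\rho_2+n_*)},\qquad n_*,\tau_1,\tau_2>0,
\end{equation}
with Ohmic contacts, on which $\rho^D_1\rho^D_2=n_*^2$.

Antonelli, Cianfarani Carnevale, Lattanzio and Spirito \cite{ACLS} justified the limit $\e\to0$ on $\T^3$, with $r=0$ and for large data, when a viscous stress is added to \eqref{qhd}. They pointed out that without viscosity only perturbative results were available. The difficulty is the vacuum. Compactness fails in its presence (Remark \ref{rem:ex}), and \eqref{qdd} is of fourth order, so there is no maximum principle to exclude it. Our purpose is to show that carrier generation, however weak, does exclude it, and to deduce the inviscid limit.

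The hypotheses (H1)--(H3) are listed in Section \ref{sec:2} and involve no smallness. They cover Boltzmann and Fermi-Dirac statistics, the pressures $\rho^\gamma$ with $1\le\gamma\le7/4$, the rate \eqref{srh} and the case $r=0$. The further hypothesis (G) says that generation is present. It holds for \eqref{srh}.

\begin{theorem}\label{teo:1}
Assume {\rm(H1)--(H3)}. Let $\rho^0_j\ge0$ satisfy $\sqrt{\rho_j^0}\in H^1(\Omega)$ and $\rho_j^0=\rho_j^D$ on $\Gamma_D$.
\begin{enumerate}
\item Problem \eqref{FV}--\eqref{bc} has a unique global finite energy solution with datum $\rho^0$, in the sense of Definition \ref{def:fe}. For every $T>0$ and a.e. $t\in(0,T)$,
\begin{equation}\label{bounds}
\|\sqrt\rho(t)\|_{H^1}+t^{1/2}\big(\|\rho(t)\|_\infty+\|\Delta\sqrt\rho(t)\|_2\big)+t^{3/4}\|\partial_t\sqrt\rho(t)\|_2\le C,
\end{equation}
and any two such solutions satisfy
\begin{equation}\label{stab}
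\|\sqrt{\rho}(t)-\sqrt{\bar\rho}(t)\|_2\le C\big\|\sqrt{\rho^0}-\sqrt{\bar\rho^0}\big\|_2 .
\end{equation}
The constant $C$ depends on the initial data only through the $H^1$ norms of their square roots.
\item Assume also {\rm(G)}. Then for all $0<t_0<T$ there is $c>0$ such that
\[
\rho_j\ge c\quad\text{in }[t_0,T]\times\Omega,\qquad j=1,\dots,N .
\]
The solution is regular on $[t_0,T]$ in the sense of Definition \ref{def:reg}, and on $[0,T]$ if $\rho^0$ is regular. If $\Omega=\T^d$ and $g,h_j,r_j$ are smooth, then $\rho\in C^\infty((0,\infty)\times\T^d)$.
\end{enumerate}
\end{theorem}

The second result concerns irrotational flows, $u_j=2\nabla S_j$. We denote by $X$ the domain of the Laplacian with mixed boundary conditions.

\begin{theorem}\label{teo:2}
Assume {\rm(H1)--(H3)} and {\rm(G)}. Let $\rho^0$ be regular, let $S^0_j\in X\cap W^{1,\infty}(\Omega)$ and let $T>0$. There are $\e_0,C>0$ such that for $0<\e\le\e_0$ the system \eqref{qhd}--\eqref{FV} with the data \eqref{data} has a unique vacuum-free solution $(\rho_\e,S_\e)$ on $[0,T]$, in the sense of Definition \ref{def:qhd}. If $\rho$ is the solution given by Theorem \ref{teo:1} and $F$ is its quasi-Fermi level, then for all $t\in[0,T]$
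\begin{equation}\label{rate}
\|\sqrt{\rho_\e}-\sqrt\rho\|_2+\|\sqrt{\rho_\e}-\sqrt\rho\|_{H^1}^2+\|\sqrt{\rho_\e}-\sqrt\rho\|_\infty^4\le C\e,
\end{equation}
and moreover
\begin{equation}\label{rateS}
\Big\|\frac2\e\big(S_\e-e^{-t/\e^2}S^0\big)+F\Big\|_{L^2((0,T)\times\Omega)}\le C\e .
\end{equation}
\end{theorem}

On the torus, a regular datum is any strictly positive $\rho^0\in H^4$, and \eqref{data} means $\rho_\e(0)=\rho^0$, $u_\e(0)=2\nabla S^0$. The data are thus neither small nor well prepared. Estimate \eqref{rateS} expresses the constitutive law $u_\e/\e\to-\nabla F$, up to an explicit initial layer.

Let us recall what is known about \eqref{qdd}. For one species with $h=q=r=0$ it is the Derrida-Lebowitz-Speer-Spohn equation. Positive classical solutions were obtained in \cite{BLS} in one dimension, for short times or small data. Global nonnegative weak solutions in several dimensions were constructed in \cite{GST,JM}, and Fischer \cite{Fi} found a uniqueness class in the periodic case. Matthes, Savar\'e and Schlichting \cite{MSS} recently developed a complete semigroup theory for $h=q=r=0$ on convex domains with Neumann conditions. For the conditions \eqref{bc}, see \cite{BU} for the stationary problem, \cite{JP} for a time discretization and its convergence in one dimension, and \cite{RR} for weak solutions of the isentropic model with $d\le3$. To our knowledge, Theorem \ref{teo:1} is the first uniqueness result for large data in a multidimensional device with contacts, and the first strict positivity result for unrestricted data in any dimension. It is a quantum counterpart of the classical theory of Gajewski and Gr\"oger \cite{GG}.

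The inviscid limit with $r=0$ was proved near equilibrium in \cite{JLM}. In \cite{LT} it is obtained for well-prepared data, assuming that the limit equation has a smooth positive solution. The closest results are due to Antonelli, Marcati and Zheng \cite{AMZ} on $\T$ and to Zheng \cite{Zh} on $\T^2$; see also \cite{AMZ2} for the initial layer. There the QHD solutions exist for all times, and vacuum is excluded by requiring the initial energy (in \cite{Zh}, also a higher order norm) to lie below a threshold determined by the mass. Theorem \ref{teo:2} needs generation but no condition of this kind, and it holds in three dimensions and with contacts.

The proofs rest on three observations. The first is that $\|\partial_t\sqrt\rho\|_2$ can be bounded without any lower bound on the density. This comes from the monotonicity of the quantum term in the variable $\sqrt\rho$, which is known \cite{JM,Fi,MSS}. The second is the key point: an $L^2$ bound on $\partial_t\sqrt\rho$, together with generation, controls the positive part of $Q=\Delta\sqrt\rho/\sqrt\rho$ in $L^2(\Omega)$, \emph{with no density weight}. Since $-\Delta(-\log\sqrt\rho)\le Q_+$ and $2>d/2$, second order elliptic theory then bounds $\rho$ from below. The third is that the Schr\"odinger-Langevin form of \eqref{qhd} is $L^2$ stable uniformly in $\e$. None of these steps uses the full Hessian, which is why rough domains are allowed.

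We do not prove that vacuum is absent when $r=0$. That question goes back to \cite{BLS} and remains open. Remark \ref{rem:r0} records what our arguments give for the relaxation limit in this case.

\subsection*{Organization of the paper}
Section \ref{sec:2} contains the hypotheses, the notions of solution and the a priori estimates. The two theorems are proved in Section \ref{sec:3}. The elliptic inequalities that we need are proved in Appendix A.

\subsection*{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\int$ for the integral over $\Omega$, and $z_\pm=\max\{\pm z,0\}$. The index $j$ is usually omitted. Formulas are then understood componentwise, and integrals and norms include all species unless one species has been fixed.

\section{Definition of Solutions and A Priori Estimates}\label{sec:2}
We assume that $\Gamma_D$ is empty or has positive surface measure, and we set $a=(\sqrt{\rho_1},\dots,\sqrt{\rho_N})$.
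\begin{itemize}
\item[(H1)] $g\in L^2(\Omega)$. The functions $\rho_j^D>0$, $F_j^D$, $V^D$ are Lipschitz on $\overline\Omega$. If $\Gamma_D=\emptyset$ we put $\rho_j^D=1$ and $F_j^D=V^D=0$.
\item[(H2)] $h_j\in C^2(0,\infty)$ and $0\le s\,h_j'(s)\le C(1+s^{3/4})$.
\item[(H3)] $r_j=\sigma_j(x,a)^2-a_jk_j(x,a)$, and $r_j(x,\rho^D)=0$ on $\Gamma_D$. The functions $\sigma_j,k_j\ge0$ are locally Lipschitz on $\overline\Omega\times[0,\infty)^N$ and have continuous first and second derivatives in $a$. For some $\lambda\ge0$,
\begin{gather*}
\sigma_j+|\nabla_a\sigma_j|+|\nabla_ak_j|\le C,\\
k_j+|\nabla_x\sigma_j|+|\nabla_xk_j|+\Big|\sum_lq_l(r_l+\lambda\rho_l)\Big|\le C(1+|a|).
\end{gather*}
\item[(G)] $\sigma_j>0$ on $\overline\Omega\times[0,\infty)^N$ for every $j$.
\end{itemize}
If $D$ is the denominator in \eqref{srh}, then (H3) and (G) hold with $\sigma_j=n_*/\sqrt D$, $k_1=a_1a_2^2/D$, $k_2=a_1^2a_2/D$ and $\lambda=0$. They also hold for the unipolar rate $r=(\rho^D-\rho)/\tau$, with $\lambda=1/\tau$.

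\subsection{Solutions of the Quantum Drift--Diffusion equation}
Let $H^1_D$ be the space of $H^1$ functions vanishing on $\Gamma_D$, and let $A$ be the self-adjoint operator associated with the form $\int|\nabla\xi|^2$ on $H^1_D$. Its domain $X$ is normed by $\|\xi\|_X=\|(A+1)\xi\|_2$. In general $X\not\subset H^2(\Omega)$, but by Lemma A
\begin{equation}\label{agmon}
\|\xi\|_\infty^2\le C\|\xi\|_{H^1}\|\xi\|_X,\qquad\|\xi\|_{H^1}^2\le\|\xi\|_2\|\xi\|_X .
\end{equation}
The \emph{harmonic extension} of a Lipschitz function is the function $v\in H^1$ with the same trace on $\Gamma_D$ and with $\int\nabla v\cdot\nabla\varphi=0$ for all $\varphi\in H^1_D$. It obeys the maximum principle. (If $\Gamma_D=\emptyset$ we only extend constants, by themselves.) For $z\in v+X$ we have $\Delta z=-A(z-v)$ and
\begin{equation}\label{green}
\int\varphi\,\Delta z=-\int\nabla z\cdot\nabla\varphi,\qquad\varphi\in H^1_D,
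\end{equation}
which encodes the Neumann condition on $\Gamma_N$.

We write $V=V_0+\cG\varrho$, where $\varrho=\sum_jq_j\rho_j$, $\cG$ is the Green operator of $A$, and $V_0\in L^\infty$ accounts for $g$ and $V^D$. If $\Gamma_D=\emptyset$, the mean of the right-hand side is subtracted in the Poisson equation and $V$ has zero mean. In both cases $\cG$ is symmetric and nonnegative, and it is bounded from $L^{6/5}$ to $L^6$ and from $L^2$ to $L^\infty$.

Let $a^D$ and $b^D$ be the harmonic extensions of $\sqrt{\rho^D}$ and $\sqrt{\rho^D}F^D/2$, and set
\[
Q=\frac{\Delta a}{a},\qquad W=\frac{h(\rho)+qV}{2},\qquad b=a(W-Q)=\frac{aF}{2},\qquad f=\frac{\sigma^2}{2a}-\frac k2 .
\]
Since $\rho\nabla F=2(a\nabla b-b\nabla a)$, equation \eqref{qdd} becomes
\begin{equation}\label{aeq}
\partial_ta=\Delta b-bQ+f .
\end{equation}

\begin{definition}\label{def:reg}
A state $a\in a^D+X$, or the density $\rho=a^2$, is \emph{regular} if $\inf a>0$ and $b\in b^D+X$. A \emph{regular solution} on $[0,T]$ is a curve of regular states which satisfies \eqref{aeq} and $a-a^D\in H^1(0,T;X)\cap C^1([0,T];L^2)$.
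\end{definition}

For a regular solution $F-F^D\in H^1_D\cap L^\infty$. Multiplying \eqref{aeq} by $2a\varphi$ and using \eqref{green}, first for bounded $\varphi$, we get
\begin{equation}\label{weak}
\int\partial_t\rho\,\varphi=-\int\rho\nabla F\cdot\nabla\varphi+\int r\varphi,\qquad\varphi\in H^1_D .
\end{equation}

To allow for vacuum, we call a nonnegative $a\in a^D+X$ \emph{admissible} if
\[
\cJ(a)=\int\frac{|\Delta a|^2+\sigma^2}{a}<\infty ,
\]
where $0/0=0$ and $c/0=\infty$ for $c>0$. Then $\Delta a=\sigma=0$ a.e. on $\{a=0\}$, and there we set $Q=W=\sigma/a=0$. By (H2), $\sqrt a\,W$ is bounded, so $b\in L^2$ and $f-bQ\in L^1$. Since $X\subset L^\infty$, we can define $\cF(a)\in X'$ by
\[
\langle\cF(a),\eta\rangle=\int(b-b^D)\Delta\eta+(f-bQ)\eta,\qquad\eta\in X .
\]
From \eqref{agmon} and $\|\Delta a\|_2^2\le\|a\|_\infty\cJ(a)$ we obtain $\|a\|_\infty^4\le C(1+\|a\|_\infty\cJ(a))$. Therefore
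\begin{equation}\label{sup}
\|a\|_\infty^3+\|\Delta a\|_2^{3/2}\le C(1+\cJ(a)),\qquad C=C(\|a\|_{H^1}).
\end{equation}

\begin{definition}\label{def:fe}
We say that $\rho=a^2$ is a \emph{finite energy solution} with datum $\rho^0$ if the following conditions hold for all $0<t_0<T$.
\begin{enumerate}
\item Integrability conditions: $a(0)=\sqrt{\rho^0}$, $a(t)$ is admissible for a.e. $t$, and
\[
a\in C([0,T];L^2)\cap L^\infty(0,T;H^1),\qquad\partial_ta\in L^2(t_0,T;L^2),\qquad\cJ(a)\in L^1(0,T).
\]
\item Continuity equation: there is $\Lambda\in L^2((0,T)\times\Omega)$ such that, for a.e. $t$, the function $ab$ belongs to $W^{1,1}(\Omega)$, has trace $a^Db^D$ on $\Gamma_D$, and
\[
a\Lambda=2\nabla(ab)-4b\nabla a,\qquad\int\partial_t\rho\,\varphi=-\int a\Lambda\cdot\nabla\varphi+\int r\varphi\quad\text{for all }\varphi\in H^1_D .
\]
\item Variational inequality: for a.e. $t$ and all $z\in a^D+X$ with $z\ge0$,
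\begin{equation}\label{vi}
\int\partial_ta\,(z-a)\ge\langle\cF(a),z-a\rangle .
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}[\emph{About the variational inequality}]
A regular solution satisfies these conditions, with $\Lambda=\sqrt\rho\,\nabla F$ and with equality in \eqref{vi}. Some condition beyond the continuity equation is needed at the vacuum, because distributional solutions are not unique \cite{JM}. Inequality \eqref{vi} adapts to contacts the one-sided formulation of \cite{MSS}, where $\int|\Delta a|^2/a$ also plays a central role.
\end{remark}

\subsection{Solutions of the Quantum Hydrodynamic system}
As in \cite{AMZ,Zh}, we write \eqref{qhd} as a Schr\"odinger-Langevin equation \cite{Ko} for $\psi=\sqrt\rho\,e^{iS}$:
\begin{equation}\label{sl}
\partial_t\psi=\frac i\e(\Delta-W)\psi-\frac i{\e^2}S\psi+\frac r{2\rho}\psi .
\end{equation}
If $\psi$ is in $H^2_{loc}$ and does not vanish, then \eqref{sl} is equivalent to
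\[
\partial_t\rho+\frac2\e\dive(\rho\nabla S)=r,\qquad\partial_tS+\frac1\e\Big(|\nabla S|^2+\frac F2\Big)=-\frac S{\e^2},
\]
so $(\rho,2\nabla S)$ solves \eqref{qhd}. On the contacts we prescribe $\rho=\rho^D$ and $S=-\e F^D/2$. Let $\psi_\e^D$ be the harmonic extension of $\sqrt{\rho^D}e^{-i\e F^D/2}$.

\begin{definition}\label{def:qhd}
A \emph{vacuum-free solution} of \eqref{qhd} on $[0,T]$ is a pair $(\rho,S)$ such that $\inf\rho>0$, $S+\e F^D/2\in C([0,T];H^1_D\cap L^\infty)$, and $\psi=\sqrt\rho\,e^{iS}$ solves \eqref{sl} with $\psi-\psi_\e^D\in C([0,T];X)\cap C^1([0,T];L^2)$.
\end{definition}

The initial data in Theorem \ref{teo:2} are
\begin{equation}\label{data}
\rho_\e(0)=|\chi^0_\e|^2,\qquad S_\e(0)=S^0+\arg\chi^0_\e,\qquad\text{where }\chi_\e^0=\sqrt{\rho^0}+\psi^D_\e-a^D
\end{equation}
and $\arg$ is the principal branch. The correction $\psi^D_\e-a^D$ serves only to match the boundary values. It is $O(\e)$ in $H^1\cap L^\infty$ and vanishes if $\Gamma_D=\emptyset$.

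\begin{remark}[\emph{Failure of compactness in the presence of vacuum}]\label{rem:ex}
The theorem of \cite{ACLS} is false without viscosity. On $(\R/2\pi\mathbb Z)^3$ take one species, $q=1$, $r=0$ and the pressure $\rho^2$. Building on the stationary solution of \cite{JM}, let
\[
a_n=\sin x_1\ \text{ for }x_1\in[0,\pi],\qquad a_n=n^{-1}|\sin nx_1|\ \text{ for }x_1\in[\pi,2\pi].
\]
Then $\rho_n=a_n^2$ is bounded in $W^{2,\infty}$ and $\rho_n''-4(a_n')^2=-2$. Hence the quantum force $\nabla\Delta\rho_n-4\dive(\nabla a_n\otimes\nabla a_n)$ vanishes. For the uniformly bounded doping profiles $g_n=\rho_n-2\rho_n''$ we also have $\nabla\rho_n^2+\rho_n\nabla V_n=0$. So $(\rho_n,0)$ is a stationary weak solution of the QHD system in the conservative form of \cite{AM}, for $\e=1/n$, with uniformly bounded energy. The limit density has $\rho''-4(a')^2=-2\cdot\mathbf 1_{[0,\pi]}$ and $\nabla\rho^2+\rho\nabla V=0$. It does not solve \eqref{qdd}, even in the sense of distributions.
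\end{remark}

\subsection{A priori estimates}
For real numbers one has
\begin{equation}\label{alg}
(a\alpha-\bar a\bar\alpha)(a\beta-\bar a\bar\beta)-(a\alpha\beta-\bar a\bar\alpha\bar\beta)(a-\bar a)=a\bar a(\alpha-\bar\alpha)(\beta-\bar\beta).
\end{equation}
Taking $\alpha=Q$ and $\beta=W-Q$, we find for any two admissible states
\begin{equation}\label{mono}
\langle\cF(a)-\cF(\bar a),a-\bar a\rangle=\int a\bar a\,(Q-\bar Q)\big[(W-\bar W)-(Q-\bar Q)\big]+\int(f-\bar f)(a-\bar a).
\end{equation}

Let $\cO_R=\{a\in a^D+X:\|a-a^D\|_X\le R,\ a\ge1/R\}$. These sets are convex and their union $\cO$ is open in $a^D+X$. On $\cO$, the functions $b$ and $f-bQ$ are polynomials in $\Delta a$ of degree one and two, whose coefficients are $C^2$ maps of $a$ from $L^\infty$ to $L^\infty$. Hence $\cF:\cO\to X'$ is of class $C^2$, with bounded derivatives on each $\cO_R$. Put $\bar a=a+sw$ in \eqref{mono}, divide by $s^2$ and let $s\to0$. This gives
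\begin{equation}\label{lin}
\langle\cF'(a)w,w\rangle=\int-Z^2+a\dot WZ+\dot fw,\qquad Z=\Delta w-Qw,
\end{equation}
for $a\in\cO$ and $w\in X$, where the dot is the derivative in the direction $w$.

\begin{proposition}\label{prop:apriori}
Assume {\rm(H1)--(H3)}. Let $a$ be a regular solution on $[0,T']$ with $T'\le T$, and let $\cD=\int\rho|\nabla F|^2$. Then for $t\in(0,T']$
\begin{gather}
\|a(t)\|_{H^1}^2+\int_0^t\cD\,ds\le C,\label{e1}\\
\int_0^t\cJ(a)\,ds\le C,\qquad\cJ(a(t))\le C\big(1+\|\partial_ta(t)\|_2\big),\label{e2}\\
\|\partial_ta(t)\|_2\le C\min\big\{\|\partial_ta(0)\|_2,\ t^{-3/4}\big\}.\label{e3}
\end{gather}
The constant $C$ is independent of $T'$. It depends on the solution only through $\|a(0)\|_{H^1}$, and on $r$ only through the constants in {\rm(H3)}.
\end{proposition}

\begin{proof}
By (H2), $h_+(s)\le C(1+s^{3/4})$ and $h_-(s)\le C(1+(\log s)_-)$.

\emph{Step 1: energy.} Let $\Phi(s)=\int_1^sh$ and $\tilde F=F^D-L\zeta$, where $L>0$, $\zeta\in C_c^\infty(\Omega)$ and $0\le\zeta\le1$. Set
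\[
E=\int\Big(2|\nabla a|^2+\Phi(\rho)+(qV_0-\tilde F)\rho\Big)+\frac12\int\varrho\,\cG\varrho .
\]
We have $h(1)(s-1)\le\Phi(s)\le C(1+s^{7/4})$ and $\int(1-\zeta)\rho\le C|\{\zeta\ne1\}|^{2/3}\|a\|_{H^1}^2$. We fix $L$ large, and then $\zeta$ with $|\{\zeta\neq1\}|$ small, so that for some constant $C_0$
\[
E+C_0\ge1+\|a\|_{H^1}^2+\frac12\int\varrho\,\cG\varrho .
\]
By \eqref{weak} with $\varphi=F-\tilde F$,
\[
\frac{dE}{dt}=\int(F-\tilde F)\partial_t\rho\le-\frac12\cD+C\|a\|_2^2+\int r\big(-2Q+h(\rho)+qV-\tilde F\big).
\]
Since $r=0$ on $\Gamma_D$, the function $r/a=\sigma^2/a-k$ lies in $H^1_D$. Writing $\nabla\sigma$ and $\nabla k$ for the gradients of the composite functions, we get from \eqref{green}
\[
-\int rQ=\int\Big(2\frac{\sigma\nabla a}{a}\cdot\nabla\sigma-\Big|\frac{\sigma\nabla a}a\Big|^2-\nabla k\cdot\nabla a\Big)\le\int|\nabla\sigma|^2+|\nabla k||\nabla a|\le C(1+\|a\|_{H^1}^2).
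\]
Next, $r(h-\tilde F)\le\sigma^2h_++k\,ah_-+C|r|\le C(1+|a|^2)$. Finally, by (H3) and $\cG\ge0$,
\[
\int V\sum_jq_jr_j=\int V\sum_jq_j(r_j+\lambda\rho_j)-\lambda\int V\varrho\le C\big(1+\|a\|_2^2+\|V\|_2^2\big),
\]
and $\|V\|_2^2\le C(1+\int\varrho\,\cG\varrho)$. Thus $E'+\cD/2\le C(E+C_0)$, which proves \eqref{e1}. In particular $\|V\|_\infty\le C$, and $\int aW^2\le C\int(1+a^4)\le C$.

\emph{Step 2: the functional $\cJ$.} Testing $\partial_ta=\cF(a)$ with $a-a^D$ and using $bQ=aQ(W-Q)$, we obtain
\[
\int\partial_ta\,(a-a^D)+\int a^D\Big(aQ^2+\frac{\sigma^2}{2a}\Big)=\int aQ\,(a^DW-b^D)+\frac12\int\big(\sigma^2-k(a-a^D)\big).
\]
By Step 1 the right-hand side is at most $C(1+\cJ^{1/2})$. As $\inf a^D>0$, it follows that $c\,\cJ\le C-\int\partial_ta\,(a-a^D)$ for some $c>0$. This gives both parts of \eqref{e2}. By \eqref{sup}, we also have $\int_0^t\|a\|_\infty^3\,ds\le C$.

\emph{Step 3: the time derivative.} The function $w=\partial_ta=\cF(a)$ belongs to $L^2(0,T';X)\cap H^1(0,T';X')$. Hence $y=\|w\|_2^2$ is absolutely continuous and $y'=2\langle\cF'(a)w,w\rangle$. In \eqref{lin} we have $a\dot W=\rho h'(\rho)w+\frac q2a\dot V$, with $\|\dot V\|_6\le C\|a\|_3\|w\|_2$. So
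\[
\|a\dot W\|_2^2\le C(1+\|a\|_\infty^3)\,y .
\]
With $Y=\sigma w/a$ we also have
\[
\dot fw=\dot\sigma Y-\tfrac12Y^2-\tfrac12\dot kw\le-\tfrac14Y^2+C|w|^2 .
\]
Therefore
\begin{equation}\label{ode}
y'+\Sigma\le\omega y,\qquad\Sigma=\|Z\|_2^2+\tfrac12\|Y\|_2^2,\qquad\omega=C(1+\|a\|_\infty^3).
\end{equation}
Since $\int_0^t\omega\,ds\le C$, we get $y(t)\le Cy(0)$.

It remains to prove the smoothing effect. By \eqref{green},
\[
\int\rho\,|\nabla(w/a)|^2=\int(a\nabla w-w\nabla a)\cdot\nabla(w/a)=-\int Zw .
\]
Thus \eqref{weak} with $\varphi=w/a$ yields
\[
2y=-\int\rho\nabla F\cdot\nabla(w/a)+\int(\sigma Y-kw)\le\cD^{1/2}\Sigma^{1/4}y^{1/4}+C\Sigma^{1/2}+Cy^{1/2},
\]
whence $y\le C(\cD^{2/3}\Sigma^{1/3}+\Sigma^{1/2}+1)$. By Young's inequality, $\frac32t^{1/2}y\le t^{3/2}\Sigma+C(\cD+t^{-1/2})$. Together with \eqref{ode} this gives
\[
(t^{3/2}y)'\le\omega\,t^{3/2}y+C(\cD+t^{-1/2}),
\]
and $t^{3/2}y\le C$ follows from \eqref{e1} and Gronwall's lemma.
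\end{proof}

\section{Main results}\label{sec:3}
Throughout this section we assume (H1)--(H3).

\subsection{Preliminary results}
We begin with the lower bound on the density.

\begin{lemma}\label{lem:pos}
In the setting of Proposition \ref{prop:apriori}, fix a time $t$ and a species $j$. Suppose that $\sigma_j(x,a(t,x))\ge\sigma_*$ in $\Omega$ for some $\sigma_*\in(0,1]$. Then
\[
\inf_\Omega a_j(t)\ge\frac{\sigma_*^8}{C\,(1+\|\partial_ta(t)\|_2)^7},
\]
where $C$ has the same dependence as in Proposition \ref{prop:apriori}.
\end{lemma}

\begin{proof}
Set $K=1+\|\partial_ta(t)\|_2$ and drop the index $j$. Let $\kappa=\|F^D\|_\infty$ and
\[
P=(-F/2-\kappa)_+=(Q-W-\kappa)_+\in H^1_D\cap L^\infty .
\]
We take $\varphi=P^2$ in \eqref{weak}. Since $\nabla F=-2\nabla P$ on $\{P>0\}$,
\begin{equation}\label{P}
4\int\rho P|\nabla P|^2+\int\sigma^2P^2=\int(2\partial_ta+k)\,aP^2 .
\end{equation}
To absorb the right-hand side we use the classical ground state identity. For $\zeta\in H^1_D\cap L^\infty$, \eqref{green} gives
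\[
\int\rho\,Q\zeta^2=-\int\nabla a\cdot\nabla(a\zeta^2)=\int\rho|\nabla\zeta|^2-\int|\nabla(a\zeta)|^2 .
\]
With $\zeta=P^{3/2}$ this shows that $\int\rho\,QP^3\le\frac94\int\rho P|\nabla P|^2$. On $\{P>0\}$ we have $Q\ge P-W_-$. Hence \eqref{P} implies
\[
\int\rho P^4+\int\sigma^2P^2\le\int\rho W_-P^3+\|2\partial_ta+k\|_2\Big(\int\rho P^4\Big)^{1/2}.
\]
Now $W_-\le C(1+(\log a)_-)$, so $\int\rho W_-^4\le C$ by \eqref{e1}. Young's inequality gives
\[
\frac12\int\rho P^4+\int\sigma^2P^2\le CK^2 .
\]
Since $Q_+\le P+\kappa+W_+$ and $\|W_+\|_2\le C$, we conclude that $\|Q_+\|_2\le CK/\sigma_*$. Moreover $\|1/a\|_1\le\cJ/\sigma_*^2\le CK/\sigma_*^2$ by \eqref{e2}. The claim follows from Lemma A(2).
\end{proof}

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item A state $a\in\cO_R$ is regular if and only if $\cF(a)\in L^2$. In that case $\|b-b^D\|_X$ is bounded in terms of $R$ and $\|\cF(a)\|_2$.
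\item Every nonnegative $a^0\in a^D+H^1_D$ is a limit in $H^1$ of regular states.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a$ is regular, then $b$ and $Q=W-b/a$ are bounded, so $\cF(a)\in L^2$. Conversely, let $\cF(a)\in L^2$. The function $\beta=b-b^D\in L^2$ satisfies
\[
\int\beta\,(A+1)\eta=\int\phi\,\eta\quad\text{for all }\eta\in X,\qquad\phi=\beta+f-bQ-\cF(a),
\]
and $|\phi|\le C_R(1+\beta^2)+|\cF(a)|$. Thus $\phi\in L^1$. By Lemma A(1) we have $\|\eta\|_\infty\le C\|(A+1)\eta\|_{12/7}$, so $\beta\in L^{12/5}$ by duality. Then $\phi\in L^{6/5}$, and $\|\eta\|_6\le C\|(A+1)\eta\|_{6/5}$ gives $\beta\in L^6$. Then $\phi\in L^2$, and $\beta\in X$ because $A$ is self-adjoint. Each step is quantitative.

(2) For $s\in(0,1)$ the function $z_s=a^D+(1+sA)^{-1}(a^0-a^D)$ solves $z_s-s\Delta z_s=a^0$, so $z_s\ge0$. Hence $(1-s)z_s+sa^D$ belongs to $\cO$, and it tends to $a^0$ in $H^1$ as $s\to0$. It remains to approximate a given $a^*\in\cO$. Consider the $C^1$ map
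\[
\Psi:\cO\to L^2,\qquad\Psi(a)=b-b^D+\mu(a-a^D).
\]
Its derivative at $a^*$ is $A+\mu$ plus an operator that is bounded on $L^2$ and independent of $\mu$. For large $\mu$ it is therefore an isomorphism from $X$ to $L^2$, and $\Psi$ is a local homeomorphism near $a^*$. A state $a\in\cO$ is regular exactly when $\Psi(a)\in X$, and $X$ is dense in $L^2$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $a^0\in\cO_R$ be regular, with $\|\cF(a^0)\|_2\le R$. There is a regular solution with datum $a^0$ on an interval $[0,\tau]$, where $\tau>0$ depends on $a^0$ only through $R$. If {\rm(G)} holds, the solution extends to $[0,\infty)$.
\end{lemma}

\begin{proof}
On $\cO_{2R}$ we have $\|Qw\|_2\le C_R\|w\|_\infty\le C_R\|w\|_2^{1/4}\|w\|_X^{3/4}$ by \eqref{agmon}. So $\|w\|_X\le2\|Z\|_2+C_R\|w\|_2$, and \eqref{lin} gives
\[
\langle\cF'(a)w,w\rangle\le-c\|w\|_X^2+C_R\|w\|_2^2 .
\]
Let $\tau\le1$ and let $\tilde a:[0,\tau]\to\cO_{2R}$ be continuous. By Lions' theorem \cite[Chapter 3]{LM}, the linear problem $\partial_tw=\cF'(\tilde a)w+\phi$, $w(0)=w^0$, has a unique solution in $L^2(0,\tau;X)\cap H^1(0,\tau;X')\subset C([0,\tau];L^2)$, and
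\begin{equation}\label{lions}
\|w\|_{L^2(0,\tau;X)}\le M_R\big(\|w^0\|_2+\|\phi\|_{L^2(0,\tau;X')}\big).
\end{equation}
Take $\tilde w$ in the closed ball of radius $RM_R$ of $L^2(0,\tau;X)$ and set $\tilde a=a^0+\int_0^t\tilde w\,ds$. Since $\|\tilde a-a^0\|_X\le\sqrt\tau RM_R$, this curve stays in $\cO_{2R}$ for small $\tau$. Let $w$ be the solution with $\phi=0$ and $w^0=\cF(a^0)$. It lies in the same ball.

For two inputs, apply \eqref{lions} to $w_1-w_2$ with $\phi=(\cF'(\tilde a_1)-\cF'(\tilde a_2))w_2$. This shows that $\tilde w\mapsto w$ has Lipschitz constant at most $C_R\sqrt\tau$, so it has a fixed point if $\tau$ is small. For the corresponding curve $a$, the function $w-\cF(a)$ has zero time derivative and vanishes at $t=0$. Hence $\partial_ta=w=\cF(a)$, and $a$ is a regular solution by Lemma \ref{lem:reg}(1).

On bounded time intervals, \eqref{e3}, \eqref{e2} and \eqref{sup} bound $\|\cF(a)\|_2$, $\|a-a^D\|_X$ and $\|a\|_\infty$ as long as the solution exists. Under (G) the last bound keeps $\sigma$ away from zero, and then Lemma \ref{lem:pos} keeps $a$ away from zero. So the construction can be repeated with a uniform time step.
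\end{proof}

\subsection{Proof of Theorem \ref{teo:1}}\label{sec:proof1}
\emph{Step 1: uniqueness.} Let $a,\bar a$ be finite energy solutions. We use each as a test function in \eqref{vi} for the other and add. By \eqref{mono}, for a.e. $t$,
\[
\frac12\frac d{dt}\|a-\bar a\|_2^2\le\frac14\int a\bar a(W-\bar W)^2+\int(f-\bar f)(a-\bar a).
\]
Identity \eqref{alg} with $\alpha=\beta=\sigma/a$ shows that $(\sigma^2/a-\bar\sigma^2/\bar a)(a-\bar a)\le(\sigma-\bar\sigma)^2$. So by (H3) the last integral is at most $C\|a-\bar a\|_2^2$. By (H2) and the elementary inequality $a\bar a\log^2(a/\bar a)\le(a-\bar a)^2$,
\[
a\bar a\,|h(\rho)-h(\bar\rho)|^2\le C(1+a^3+\bar a^3)(a-\bar a)^2 .
\]
Also $\int a\bar a|V-\bar V|^2\le C\|a\|_3\|\bar a\|_3\|\rho-\bar\rho\|_{6/5}^2\le C\|a-\bar a\|_2^2$. In view of \eqref{sup},
\begin{equation}\label{gron}
\frac d{dt}\|a-\bar a\|_2^2\le C\big(1+\cJ(a)+\cJ(\bar a)\big)\|a-\bar a\|_2^2 .
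\end{equation}
The coefficient is integrable on $(0,T)$ and both solutions are continuous in $L^2$ at $t=0$. Uniqueness follows.

\emph{Step 2: approximation.} For $\delta\in(0,1]$ let $\sigma^\delta=\sqrt{\sigma^2+\delta}$ and $k^\delta=k+\delta/\sqrt{\rho^D}$, so that
\begin{equation}\label{rdelta}
r^\delta=r+\delta\big(1-\sqrt{\rho/\rho^D}\big).
\end{equation}
These rates satisfy (G), and they satisfy (H3) with constants independent of $\delta$. By Lemma \ref{lem:reg}(2), choose regular data converging to $\sqrt{\rho^0}$ in $H^1$ as $\delta\to0$. Let $a^\delta$ be the corresponding global regular solutions from Lemma \ref{lem:loc}, and let $\cF^\delta,\cJ^\delta$ be defined with $r^\delta$.

By Proposition \ref{prop:apriori} and \eqref{sup}, the $a^\delta$ satisfy \eqref{bounds} and $\cJ^\delta(a^\delta(t))\le Ct^{-3/4}$, uniformly in $\delta$. By the Arzel\`a-Ascoli theorem, a subsequence converges to some $a\ge0$ in $C([0,T];L^2)$ for every $T$. For $t_0>0$, \eqref{agmon} then gives
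\[
a^\delta\to a\ \text{ in }C([t_0,T];H^1\cap L^\infty),\qquad\partial_ta^\delta\weakto\partial_ta\ \text{ in }L^2(t_0,T;L^2),
\]
and $a$ satisfies \eqref{bounds}. For each $t>0$ we have $\sqrt{a^\delta}\,W^\delta\to\sqrt a\,W$ uniformly, while $\Delta a^\delta\weakto\Delta a$ and $b^\delta\weakto b=aW-\Delta a$ in $L^2$.

\emph{Step 3: passage to the limit.} Fix $t>0$. The functions $\Delta a^\delta/\sqrt{a^\delta}$ and $\sigma^\delta/\sqrt{a^\delta}$ are bounded in $L^2$. Any weak limits $\Theta_1,\Theta_2$ of them satisfy $\sqrt a\,\Theta_1=\Delta a$ and $\sqrt a\,\Theta_2=\sigma$. Hence $a(t)$ is admissible and $W^\delta\Delta a^\delta\weakto W\Delta a$ in $L^2$. Moreover, for bounded $z\ge0$ the integrals $\int z|\Delta a|^2/a$ and $\int z\sigma^2/a$ are lower semicontinuous along the sequence. In particular $\cJ(a(t))\le Ct^{-3/4}$. This proves condition (1) of Definition \ref{def:fe}.

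Let $z\in a^D+X$, $z\ge0$. Since $abQ=b\Delta a$ and $af=r/2$,
\[
\langle\cF(a),z-a\rangle=\int b\Delta z-b^D\Delta(z-a)+z\Big(\frac{|\Delta a|^2}a+\frac{\sigma^2}{2a}-W\Delta a-\frac k2\Big)-\frac r2 .
\]
By the preceding remarks,
\[
\langle\cF(a),z-a\rangle\le\liminf_{\delta\to0}\,\langle\cF^\delta(a^\delta),z-a^\delta\rangle=\liminf_{\delta\to0}\int\partial_ta^\delta(z-a^\delta).
\]
The last integrals are uniformly bounded on each $[t_1,t_2]\subset(0,\infty)$. Fatou's lemma gives \eqref{vi} integrated over $[t_1,t_2]$, and so \eqref{vi} holds for a.e. $t$. Since $X$ is separable, the exceptional set can be chosen independently of $z$.

By \eqref{e1} we may also assume that $\Lambda^\delta=a^\delta\nabla F^\delta\weakto\Lambda$ in $L^2((0,T)\times\Omega)$. Then $2\nabla(a^\delta b^\delta)=a^\delta\Lambda^\delta+4b^\delta\nabla a^\delta$ converges weakly in $L^1((t_0,T)\times\Omega)$ to $a\Lambda+4b\nabla a$. Thus $a^\delta b^\delta\weakto ab$ in $L^1(t_0,T;W^{1,1})$ and the trace is preserved. Passing to the limit in \eqref{weak}, we obtain condition (2). Hence $a$ is a finite energy solution. Finally \eqref{stab} follows from \eqref{gron} and $\cJ(a(t))\le Ct^{-3/4}$. This proves part (1).

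\emph{Step 4: positivity and regularity.} Assume (G). On $[t_0,T]$ the $a^\delta$ are uniformly bounded, so $\sigma^\delta\ge\sigma_*>0$ there. Lemma \ref{lem:pos} and \eqref{e3} bound $a^\delta$, and hence $a$, from below by a positive constant. For $\eta\in X$ and small $s$ we can therefore take $z=a\pm s\eta$ in \eqref{vi}. It follows that $\cF(a)=\partial_ta\in L^2$, so $a(t)$ is regular for a.e. $t>0$. By Step 1, from any such time on $a$ coincides with the global regular solution of Lemma \ref{lem:loc}. The same applies from $t=0$ if $\rho^0$ is regular.

Let finally $\Omega=\T^d$ and let the coefficients be smooth. By Lemma \ref{lem:reg}(1), $\Delta a=aW-b$ is bounded in $H^2$ locally in $t>0$, so $a\in L^\infty_{loc}((0,\infty);H^4)$. We write \eqref{aeq} as
\[
\partial_ta+\Delta^2a=\Delta(aW)-bQ+f .
\]
If $a\in L^\infty_{loc}((0,\infty);H^m)$ with $m\ge4$, then the right-hand side is in $L^\infty_{loc}((0,\infty);H^{m-2})$, because $H^{m-2}$ is an algebra. Duhamel's formula then gives $a\in L^\infty_{loc}((0,\infty);H^{m+1})$. By induction $a$ is smooth in $x$, and by the equation it is smooth in $t$. \qed

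\subsection{Proof of Theorem \ref{teo:2}}
By Theorem \ref{teo:1}, $a=\sqrt\rho$ is a regular solution on $[0,T]$. In particular $0<m\le a\le M$ for some constants $m,M$, and $b\in H^1(0,T;L^2)$. By Lemma \ref{lem:reg}(1), $b-b^D$ is bounded in $X$, so $b$ and $Q$ are bounded functions. Below, $\e$ is small and the constants do not depend on it.

\emph{Step 1: removal of the initial layer.} Let $\theta=e^{-t/\e^2}S^0$. Since $\theta\in X\cap W^{1,\infty}$, \eqref{green} and the product rule show that multiplication by $e^{\pm i\theta}$ preserves both $X$ and $\psi^D_\e+X$, and that
\[
e^{-i\theta}\Delta(e^{i\theta}\chi)=\Delta\chi+B(t)\chi,\qquad B(t)\chi=2i\nabla\theta\cdot\nabla\chi+(i\Delta\theta-|\nabla\theta|^2)\chi .
\]
The operator $\Delta+B(t)$ is symmetric on $X$, and
\begin{equation}\label{B}
\|B(t)\chi\|_2+\e^2\|B'(t)\chi\|_2\le Ce^{-t/\e^2}\big(\|\nabla\chi\|_2+\|\chi\|_\infty\big).
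\end{equation}
We look for a solution in the form $\psi=e^{i\theta}\chi$, $S=\theta+\arg\chi$, where the components of $\chi$ take values in the rectangle
\[
\cK=\{z\in\mathbb C:\ m/2\le\RE z\le2M,\ |\IM z|\le1\}.
\]
As $\partial_t\theta=-\theta/\e^2$, equation \eqref{sl} becomes
\begin{equation}\label{chi}
\partial_t\chi=\frac i\e(\Delta+B(t))\chi+\cN(\chi),\qquad\cN(\chi)=\Big(-\frac i\e W-\frac i{\e^2}\arg\chi+\frac r{2|\chi|^2}\Big)\chi,
\end{equation}
with $\chi(0)=\chi^0_\e$. Here $W$ and $r$ are evaluated at the density $|\chi|^2$.

Let $\Pi$ be the projection of $\mathbb C$ onto $\cK$, and consider the truncated equation
\begin{equation}\label{trunc}
\partial_t\psi=\frac i\e\Delta\psi+e^{i\theta}\cN\big(\Pi(e^{-i\theta}\psi)\big),\qquad\psi(0)=e^{iS^0}\chi_\e^0\in\psi^D_\e+X .
\end{equation}
For fixed $\e$ its nonlinearity is bounded, and Lipschitz in $(t,\psi)$ on bounded subsets of $[0,T]\times L^2$. So there is a unique mild solution on $[0,T]$. Because $\psi(0)-\psi^D_\e$ lies in the domain of $A$, this solution is Lipschitz in time and $\psi-\psi^D_\e\in C([0,T];X)\cap C^1([0,T];L^2)$; see \cite[Chapter 4]{CH}. Let $T_\e\in(0,T]$ be the largest time up to which $\chi=e^{-i\theta}\psi$ takes values in $\cK$. On $[0,T_\e]$ it solves \eqref{chi}.

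\emph{Step 2: uniform stability.} For complex $\chi,\tilde\chi$ and real $\mu,\tilde\mu$ one has
\[
\RE\Big[(i\mu\chi-i\tilde\mu\tilde\chi)\overline{(\chi-\tilde\chi)}\Big]=|\chi||\tilde\chi|\,(\mu-\tilde\mu)\sin\vartheta,\qquad\vartheta=\arg\chi-\arg\tilde\chi .
\]
We apply this to functions with values in $\cK$, with $\mu=-W/\e-\e^{-2}\arg\chi$. Then $|\vartheta|$ stays below a constant smaller than $\pi$, so $\vartheta\sin\vartheta\ge\sin^2\vartheta\ge c\,\vartheta^2$. By Young's inequality,
\[
(\mu-\tilde\mu)\sin\vartheta\le\frac12(W-\tilde W)^2-\frac{\sin^2\vartheta}{2\e^2}.
\]
On such functions the maps $\chi\mapsto W$ and $\chi\mapsto r\chi/|\chi|^2$ are Lipschitz in $L^2$. Consequently
\[
\RE\int\big(\cN(\chi)-\cN(\tilde\chi)\big)\overline{(\chi-\tilde\chi)}\le C\|\chi-\tilde\chi\|_2^2-\frac c{\e^2}\|\vartheta\|_2^2 .
\]
Now let $T'\le T_\e$, and let $\tilde\chi$ take values in $\cK$, with $\tilde\chi-\psi^D_\e\in L^\infty(0,T';X)\cap H^1(0,T';L^2)$. Suppose that $\tilde\chi$ solves \eqref{chi} with an additional source term $\mathcal E$. The linear part of \eqref{chi} is skew-symmetric, so Gronwall's lemma gives
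\begin{equation}\label{unif}
\sup_{[0,T']}\|\chi-\tilde\chi\|_2+\frac1\e\|\vartheta\|_{L^2(0,T';L^2)}\le C\big(\|\chi(0)-\tilde\chi(0)\|_2+\|\mathcal E\|_{L^1(0,T';L^2)}\big).
\end{equation}

\emph{Step 3: consistency.} From now on let
\[
\tilde\chi=\psi^D_\e+(a-a^D)-i\e(b-b^D).
\]
The maximum principle for $\psi^D_\e-a^D+i\e b^D$ gives $\RE\tilde\chi=a+O(\e^2)$ and $\IM\tilde\chi=-\e b+O(\e^3)$, uniformly in $(t,x)$. Hence
\begin{equation}\label{exp}
|\tilde\chi|=a+O(\e^2),\qquad\arg\tilde\chi=-\e\,b/a+O(\e^3)=-\e F/2+O(\e^3).
\end{equation}
Since $W-b/a=Q$, we obtain
\[
\cN(\tilde\chi)=\Big(-\frac i\e Q+\frac fa+O(\e)\Big)\big(a-i\e b+O(\e^2)\big)=-\frac i\e\Delta a-bQ+f+O(\e).
\]
On the other hand $\frac i\e\Delta\tilde\chi=\frac i\e\Delta a+\Delta b$. By \eqref{aeq}, the source term for $\tilde\chi$ is
\[
\mathcal E=-i\e\,\partial_tb-\frac i\e B(t)\tilde\chi+O(\e),
\]
and $\|\mathcal E\|_{L^1(0,T;L^2)}\le C\e$ by \eqref{B}. Also $\chi(0)-\tilde\chi(0)=i\e(b(0)-b^D)$. So \eqref{unif} and \eqref{exp} yield
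\begin{equation}\label{L2}
\sup_{[0,T_\e]}\big(\|\chi-\tilde\chi\|_2+\|\arg\chi\|_2\big)\le C\e,\qquad\|\arg\chi+\e F/2\|_{L^2(0,T_\e;L^2)}\le C\e^2 .
\end{equation}

\emph{Step 4: a bound in $X$.} Let $K_\e=1+\sup_{[0,T_\e]}\|\chi\|_{H^1}$. For small $s>0$ the translate $\chi(\cdot+s)$ solves \eqref{chi} on $[0,T_\e-s]$ with the source term $\frac i\e(B(t+s)-B(t))\chi(t+s)$. By \eqref{B}, this term has norm at most $CsK_\e/\e$ in $L^1(0,T_\e-s;L^2)$. We apply \eqref{unif} to the translate, divide by $s$ and let $s\to0$. Since $\arg\chi(0)=O(\e)$, we have $\|\partial_t\chi(0)\|_2\le C/\e$, and therefore
\[
\e\|\partial_t\chi\|_2\le CK_\e\quad\text{on }[0,T_\e].
\]
By \eqref{L2}, $\e\|\cN(\chi)\|_2\le C$. Equation \eqref{chi} now gives $\|\Delta\chi\|_2\le CK_\e$, and so $\|\chi-\tilde\chi\|_X\le CK_\e$. By \eqref{agmon} and \eqref{L2}, $\|\chi-\tilde\chi\|_{H^1}^2\le C\e K_\e$. As $\tilde\chi$ is bounded in $H^1$, this forces $K_\e\le C$. We use \eqref{agmon} once more and recall that $\tilde\chi-a=O(\e)$ in $H^1\cap L^\infty$. The result is
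\begin{equation}\label{final}
\|\chi-a\|_2+\|\chi-a\|_{H^1}^2+\|\chi-a\|_\infty^4\le C\e\quad\text{on }[0,T_\e].
\end{equation}

\emph{Step 5: conclusion.} For small $\e$, \eqref{final} keeps $\chi$ at a positive distance from $\partial\cK$. Since $\chi\in C([0,T];L^\infty)$, we conclude that $T_\e=T$. Thus $\rho_\e=|\chi|^2$, $S_\e=\theta+\arg\chi$ is a vacuum-free solution on $[0,T]$. If another one agrees with it up to some time, then by continuity in $L^\infty$ it solves \eqref{trunc} a little longer, and the two still agree. This proves uniqueness.

Estimate \eqref{rateS} is the second part of \eqref{L2}. Estimate \eqref{rate} follows from \eqref{final}, the bound $\|\arg\chi\|_\infty\le C\e^{1/4}$ and the identity
\[
\nabla|\chi|-\nabla a=\RE\big(e^{-i\arg\chi}\,\nabla(\chi-a)\big)+(\cos(\arg\chi)-1)\nabla a .
\]
This completes the proof. \qed

\begin{remark}[\emph{The model without generation}]\label{rem:r0}
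In this proof (G) was used only to know that $\rho$ is regular on $[0,T]$. For $r=0$, the continuation argument of Lemma \ref{lem:loc} shows that a regular solution persists until $\inf\rho$ approaches zero, and Theorem \ref{teo:2} holds for every $T$ before that time. One can also apply Theorem \ref{teo:2} to the approximations $a^\delta$ of Section \ref{sec:proof1} and take a diagonal sequence. Thus every finite energy solution with $r=0$ is, on any time interval, the relaxation limit of vacuum-free solutions of \eqref{qhd} with the vanishing rates \eqref{rdelta}.
\end{remark}

\section*{Appendix A}
We prove the elliptic estimates used above. Here all functions are scalar.

\begin{lemA}
\begin{enumerate}
\item Every $\xi\in X$ satisfies \eqref{agmon} and $\|\xi\|_\infty\le C\|(A+1)\xi\|_{12/7}$.
\item If $a\in a^D+X$, $\inf a>0$ and $Q=\Delta a/a$, then
\[
\|1/a\|_\infty\le C\big(\|1/a^D\|_\infty+\|1/a\|_1\big)\big(1+\|Q_+\|_2\big)^6 .
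\]
\end{enumerate}
\end{lemA}

\begin{proof}
We use Stampacchia's truncation method. Let $\ell\in H^1$, $\zeta\in L^p$ with $3/2<p\le2$, and $m(s)=|\{\ell>s\}|$. Suppose that
\begin{equation}\tag{A.1}\label{A1}
\|(\ell-s)_+\|_{H^1}^2\le\int|\zeta|\,(\ell-s)_+\quad\text{for all }s\ge s_0 .
\end{equation}
The embedding $H^1\subset L^6$ and H\"older's inequality give $(s'-s)^6m(s')\le C\|\zeta\|_p^6\,m(s)^{5-6/p}$ for $s'>s\ge s_0$. Since $5-6/p>1$, Stampacchia's iteration \cite[Chapter II, Lemma B.1]{KS} yields
\begin{equation}\tag{A.2}\label{A2}
\ell\le s_0+C\|\zeta\|_p\,m(s_0)^{2/3-1/p}.
\end{equation}

(1) Condition \eqref{A1} holds for $\ell=\pm\xi$, $\zeta=(A+1)\xi$ and any $s_0\ge0$. The choice $s_0=0$, $p=12/7$ gives the last inequality. For $p=2$ we get $\|\xi\|_\infty\le s_0+C\|\xi\|_X\|\xi\|_6/s_0$, and optimizing in $s_0$ gives the first part of \eqref{agmon}. The second part follows from $\|\xi\|_{H^1}^2=\int\xi\,(A+1)\xi$.

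(2) Let $\ell=-\log a$, and define $s_0$ by
\[
e^{s_0}=\big(\|1/a^D\|_\infty+\|1/a\|_1\big)\big(1+\|Q_+\|_2\big)^6 .
\]
For $s\ge s_0$ we have $(\ell-s)_+\in H^1_D\cap L^\infty$. Taking $\varphi=(\ell-s)_+/a$ in \eqref{green}, we find
\[
\int|\nabla(\ell-s)_+|^2+\int|\nabla\ell|^2(\ell-s)_+=\int Q\,(\ell-s)_+ .
\]
So \eqref{A1} holds with $\zeta=Q_++(\ell-s_0)_+$. Since $\int e^{\ell-s_0}\le(1+\|Q_+\|_2)^{-6}$, we have $m(s_0)^{1/6}\le(1+\|Q_+\|_2)^{-1}$ and $\|(\ell-s_0)_+\|_2^2\le2$. Hence \eqref{A2} with $p=2$ gives $\ell\le s_0+C$, which is the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} Ancona M.G., Iafrate G.J., Quantum correction to the equation of state of an electron gas in a semiconductor, \emph{Phys. Rev. B}, 39 (1989), 9536--9540.

\bibitem{ACLS} Antonelli P., Cianfarani Carnevale G., Lattanzio C., Spirito S., Relaxation limit from the quantum Navier-Stokes equations to the quantum drift-diffusion equation, \emph{J. Nonlinear Sci.}, 31 (2021); arXiv:2011.15054.

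\bibitem{AM} Antonelli P., Marcati P., On the finite energy weak solutions to a system in quantum fluid dynamics, \emph{Comm. Math. Phys.}, 287 (2009), 657--686.

\bibitem{AMZ} Antonelli P., Marcati P., Zheng H., The time-relaxation limit for weak solutions to the quantum hydrodynamics system, arXiv:2412.16800 (2024).

\bibitem{AMZ2} Antonelli P., Marcati P., Zheng H., Initial layer analysis of relaxation-time limit of the collisional QHD, arXiv:2607.03773 (2026).

\bibitem{BU} Ben Abdallah N., Unterreiter A., On the stationary quantum drift-diffusion model, \emph{Z. Angew. Math. Phys.}, 49 (1998), 251--275.

\bibitem{BLS} Bleher P.M., Lebowitz J.L., Speer E.R., Existence and positivity of solutions of a fourth-order nonlinear PDE describing interface fluctuations, \emph{Comm. Pure Appl. Math.}, 47 (1994), 923--942.

\bibitem{CH} Cazenave T., Haraux A., An Introduction to Semilinear Evolution Equations, \emph{Oxford University Press}, 1998.

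\bibitem{Fi} Fischer J., Uniqueness of solutions of the Derrida-Lebowitz-Speer-Spohn equation and quantum drift-diffusion models, \emph{Comm. Partial Differential Equations}, 38 (2013), 2004--2047.

\bibitem{GG} Gajewski H., Gr\"oger K., On the basic equations for carrier transport in semiconductors, \emph{J. Math. Anal. Appl.}, 113 (1986), 12--35.

\bibitem{GST} Gianazza U., Savar\'e G., Toscani G., The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, \emph{Arch. Ration. Mech. Anal.}, 194 (2009), 133--220.

\bibitem{JLM} J\"ungel A., Li H.L., Matsumura A., The relaxation-time limit in the quantum hydrodynamic equations for semiconductors, \emph{J. Differential Equations}, 225 (2006), 440--464.

\bibitem{JM} J\"ungel A., Matthes D., The Derrida-Lebowitz-Speer-Spohn equation: existence, nonuniqueness, and decay rates of the solutions, \emph{SIAM J. Math. Anal.}, 39 (2008), 1996--2015.

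\bibitem{JP} J\"ungel A., Pinnau R., A positivity-preserving numerical scheme for a nonlinear fourth order parabolic system, \emph{SIAM J. Numer. Anal.}, 39 (2001), 385--406.

\bibitem{KS} Kinderlehrer D., Stampacchia G., An Introduction to Variational Inequalities and Their Applications, \emph{Academic Press}, 1980.

\bibitem{Ko} Kostin M.D., On the Schr\"odinger-Langevin equation, \emph{J. Chem. Phys.}, 57 (1972), 3589--3591.

\bibitem{LT} Lattanzio C., Tzavaras A.E., From gas dynamics with large friction to gradient flows describing diffusion theories, \emph{Comm. Partial Differential Equations}, 42 (2017), 261--290.

\bibitem{LM} Lions J.-L., Magenes E., Non-Homogeneous Boundary Value Problems and Applications, Vol. I, \emph{Springer-Verlag}, 1972.

\bibitem{MRS} Markowich P.A., Ringhofer C., Schmeiser C., Semiconductor Equations, \emph{Springer-Verlag}, 1990.

\bibitem{MSS} Matthes D., Savar\'e G., Schlichting A., Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida-Lebowitz-Speer-Spohn) equation, arXiv:2608.16792 (2026).

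\bibitem{RR} Ri J., Ra S., Solution to a multi-dimensional isentropic quantum drift-diffusion model for bipolar semiconductors, \emph{Electron. J. Differential Equations}, 2018 (2018), No. 200, 1--19.

\bibitem{Zh} Zheng H., Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the two-dimensional torus, arXiv:2602.21804 (2026).

\end{thebibliography}
\end{document}
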